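\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Turning-point diagrams for the spectrum\\ of cosmological perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give diagrammatic rules for the amplification of vacuum fluctuations in a background with any number of phases, and we prove their accuracy. The legs of the diagram are the $N$ turning points of the pump field. The largest diagram gives the Bogoliubov coefficient at all frequencies, within a factor independent of the duration of the phases, apart from at most $N/2$ dips whose form we determine. As an application we find the steepest growth that an inflationary spectrum can sustain after $p$ stages of decreasing pump field. It is $k^{4p}$ for modes leaving the horizon in slow roll, and $k^{4p+2}$ if any non-decreasing power law is allowed at the exit.
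\end{abstract}

Models of the early Universe are tested mainly through the spectrum of the fluctuations that they amplify \cite{std}. Many models of present interest, from bouncing and string cosmologies to inflation with ultra-slow-roll stages, consist of several phases of very different duration. The exact spectrum is then given by a product of matrices of Hankel functions. Large terms cancel in this product, and even its order of magnitude is hard to read off.

De Risi and Gasperini \cite{DG} proposed to replace the product by a diagram, with one ``leg'' for each transition, and by a list of rules. In each frequency band their slope depends only on the phases of horizon exit and re-entry, and the amplitude is fixed by continuity. The rules come without an error bound, and we shall see that the error can be arbitrarily large already for three transitions.

Later work has treated particular sequences of phases in detail, by the gradient expansion up to order $k^2$ \cite{Leach} and $k^4$ \cite{OT}, or by explicit matching \cite{BCP,recent,Li}. One ultra-slow-roll stage gives a dip followed by a $k^4$ growth \cite{BCP}, which a suitable earlier phase turns into $k^5\log^2k$ \cite{CMM}. The depth of the dip is related to the height of the peak \cite{dip}. Two such stages can give $k^8$, and the case of three or more was left open in \cite{Tas}. For general backgrounds there are rigorous bounds which require a trial function or a solvable comparison problem \cite{Visser}, and estimates of quantities integrated over frequency \cite{BD,AS}. To our knowledge, no explicit rule has been shown to bound the spectrum from both sides, frequency by frequency, for an arbitrary sequence of phases.

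In this paper we obtain such a rule, eq.~(\ref{main}) below. We replace the evolution outside the horizon by a finite chain of masses and springs, with one element for each turning point of the pump field. The description of such chains by continuants and Jacobi matrices is classical \cite{GK}, and the pairing of maxima with minima recalls the decimation method for diffusion in a random potential \cite{LMF}. What we add is a reduction with uniform errors, and a control of all the cancellations as the horizon moves with the frequency.

We consider a fluctuation $\psi$ with action $\frac12\int d\eta\,d^3x\,z^2[\psi'^2-(\nabla\psi)^2]$, where $\eta$ is conformal time and the pump field $z(\eta)$ is positive and locally Lipschitz. With $q=z'/z$ and $y=(z\psi_k,z\psi_k'/k)$, each mode satisfies
\begin{equation}
y'=\begin{pmatrix} q&k\\-k&-q\end{pmatrix}y .
\label{sys}
\end{equation}
We make two assumptions.
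\begin{itemize}
\item[(i)] The function $q$ vanishes at $\pm\infty$. For some $V\geq1$ and all $\tau>0$, its total variation on each half-line $\pm\eta\geq\tau$ is at most $V/\tau$. In particular $|q|\leq V/|\eta|$.
\item[(ii)] There are $N$ turning points, which divide the time axis into intervals where $z$ is alternately non-decreasing and non-increasing.
\end{itemize}
The backgrounds of \cite{DG} have $z\propto t^{\alpha_i}$ in the $i$-th phase, where $t=\eta_*+|\eta|$ and $1/\eta_*$ is the highest transition frequency. They satisfy (i) with $V=1+\max|\alpha_i|+\sum|\alpha_{i+1}-\alpha_i|$, whatever the transition times, and $N$ is at most the number of transitions. Smooth transitions, and phases which are not power laws, are also allowed.

The propagator of eq.~(\ref{sys}) has unit determinant. Its norm, taken from the far past to the far future, is $|A_+|+|A_-|$, where $A_\pm(k)$ are the Bogoliubov coefficients. The occupation number is $n_k=|A_-|^2=|A_+|^2-1$, and the spectral energy density is proportional to $k^4n_k$. We shall estimate $|A_+|$. The letters $c,C$ denote positive constants which depend \emph{only on $N$ and $V$}, and $f\asymp g$ means $c\leq f/g\leq C$. Such estimates are uniform in the frequency and in the duration of the phases.

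Let us first dispose of the evolution inside the horizon. For a real solution, $Q=|y|^2+2(q/k)y_1y_2$ obeys $dQ=2y_1y_2\,dq/k$. For $|\eta|\geq2V/k$ we have $|q|\leq k/2$, so that $\frac12|y|^2\leq Q\leq\frac32|y|^2$ and $|d\log Q|\leq2|dq|/k$. By (i), $|y|^2$ changes on each of these half-lines by a factor at most $3e$. Closer to the origin we use $|(\log|y|)'|\leq V/|\eta|$. Let $M_K(k)$ be the propagator across the interval
\[
I_K=[-1/2K,\,1/2K].
\]
For any $K\geq k$ we then have
\begin{equation}
G^{-1}\leq\frac{|A_+|+|A_-|}{\|M_K(k)\|}\leq G,\qquad G=3e\,(4VK/k)^{2V}.
\label{out}
\end{equation}
The rules will use $K=k$, but the proof needs the freedom to move the cut $K$.

We now turn to the evolution outside the horizon, beginning with an interval $[\eta_a,\eta_b]$ on which $z$ is non-decreasing. We allow $k$ to be complex, with $\ell=|k|(\eta_b-\eta_a)\leq1$. In terms of $\pi=z^2\psi'/k$ the equations are $\psi'=kz^{-2}\pi$ and $\pi'=-kz^2\psi$, and we call $U$ their propagator. The solution with $(\psi,\pi)=(1,0)$ at $\eta_a$ satisfies
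\begin{equation}
\psi(\eta)=1-k^2\int_{\eta_a}^{\eta}d\eta'\int_{\eta_a}^{\eta'}d\eta''\,\frac{z^2(\eta'')}{z^2(\eta')}\,\psi(\eta'').
\end{equation}
The ratio in the integrand is at most one, so iteration gives $|\psi-1|\leq\cosh\ell-1\leq0.55\,\ell^2$, however much $z$ grows. The same bound holds for $|\pi-1|$ in the solution with $(\psi,\pi)=(0,1)$ at $\eta_b$. The first solution gives $U_{11}=\psi(\eta_b)$ and $U_{21}=-k\int z^2\psi$, and the second gives $U_{12}=k\int z^{-2}\pi$. Hence
\begin{equation}
U_{11}=e^{\epsilon_1},\qquad -U_{21}=e^{\epsilon_2}\,k\!\int\! z^2,\qquad U_{12}=e^{\epsilon_3}\,k\!\int\! z^{-2},\qquad|\epsilon_i|\leq\ell^2 .
\end{equation}
The $\epsilon_i$ are analytic in $k^2$, and real when $k^2$ is real. Since $\det U=1$, we can write exactly
\begin{equation}
U=S_+\!\Big(\!-\frac{U_{21}}{U_{11}}\Big)\begin{pmatrix}U_{11}&0\\0&U_{11}^{-1}\end{pmatrix}S_-\!\Big(\frac{U_{12}}{U_{11}}\Big),
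\label{run}
\end{equation}
in terms of the shears
\[
S_+(a)=\begin{pmatrix}1&0\\-a&1\end{pmatrix},\qquad
S_-(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}.
\]
A non-increasing pump field is reduced to this case by the duality $z\to1/z$, $(\psi,\pi)\to(\pi,-\psi)$ \cite{BGV}, which exchanges $S_+$ and $S_-$.

This computation can now be iterated. Let $\eta_1<\dots<\eta_m$ be the turning points in the interior of $I_K$, and let $\eta_0,\eta_{m+1}$ be its ends. We set $\sigma_j=+1$ at a maximum of $z$ and $\sigma_j=-1$ at a minimum, counting the ends as one-sided extrema, so that the signs alternate. With $z_j=z(\eta_j)$ we define the weights
\begin{equation}
a_0=z_0^{2\sigma_0},\qquad a_j=K\int_{\eta_{j-1}}^{\eta_{j+1}}z^{2\sigma_j}d\eta\quad(1\leq j\leq m),\qquad a_{m+1}=z_{m+1}^{2\sigma_{m+1}} .
\label{weights}
\end{equation}
Put $x=k/K$, with $|x|\leq1$. We multiply the factors (\ref{run}) and move all diagonal matrices to the left. Each move multiplies the argument of a shear by some $U_{11}^{\pm2}$, and the net factor coming from the shear's own interval is $U_{11}^{\pm1}$. The two shears which meet at a turning point are of the same type, and their arguments add. Since the lengths $\ell$ sum to $|x|$, the shear at $\eta_j$ has the argument
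\begin{equation}
\tilde a_j=x\,a_j\,\theta_j(x),
\label{dress}
\end{equation}
where $\theta_j$ is a convex combination of two numbers $e^{\epsilon}$ with $|\epsilon|\leq2|x|^2$. It is analytic in the unit disc, and lies in $[e^{-2},e^2]$ for real or imaginary $x$.

We return to the variables $y=Z(\psi,\pi)$, where $Z={\rm diag}(z,1/z)$. The collected diagonal matrix has norm at most $e$. The shears at $\eta_0$ and $\eta_{m+1}$ become shears with argument of modulus at most $e^2$, because $z$ is monotonic next to the ends. Up to these bounded factors, $M_K(k)$ equals
\begin{equation}
Z(\eta_{m+1})\,S_{\sigma_m}(\tilde a_m)\cdots S_{\sigma_1}(\tilde a_1)\,Z(\eta_0)^{-1}.
\label{chain}
\end{equation}
Let $F(v_1,\dots,v_r)$ be the continuant, that is, the tridiagonal determinant with $v_j$ on the diagonal and $1$ next to it. Write $F_{i,j}=F(\tilde a_i,\dots,\tilde a_j)$, with the values $1,0,-1$ for $j=i-1,i-2,i-3$. By the recursion $F_{i,j}=\tilde a_jF_{i,j-1}-F_{i,j-2}$, the entries of (\ref{chain}) are, up to sign and position,
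\begin{align}
P_1&=(a_0a_{m+1})^{1/2}F_{1,m}, & P_2&=(a_{m+1}/a_0)^{1/2}F_{2,m},\nonumber\\
P_3&=(a_0/a_{m+1})^{1/2}F_{1,m-1}, & P_4&=(a_0a_{m+1})^{-1/2}F_{2,m-1},
\end{align}
and $P_2P_3-P_1P_4=1$. They combine into a single continuant,
\begin{equation}
E_K(k)=\frac{F(ia_0,\tilde a_1,\dots,\tilde a_m,ia_{m+1})}{(a_0a_{m+1})^{1/2}}=P_4-P_1-i(P_2+P_3).
\label{E}
\end{equation}
For real $k$ we have $|E_K|^2=\sum P_r^2+2$. For positive imaginary $k$ all terms of the determinant have the same phase, and $|E_K|=\sum|P_r|$. In both cases
\begin{equation}
\|M_K(k)\|\asymp|E_K(k)| .
\label{ME}
\end{equation}

By Euler's rule, the terms of a continuant are obtained from the product of its arguments by erasing disjoint pairs of neighbours, with a minus sign for each pair. This leads to the following prescriptions for a mode $k$.

\begin{itemize}
\item Draw an external leg at the exit time $-1/2k$ and another at the re-entry time $1/2k$. Draw an internal leg at each turning point of $z$ between them. A transition at which $z$ does not turn has no leg.
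\item Give the legs the weights (\ref{weights}), with $K=k$.
\item Form all diagrams $D$ obtained by erasing disjoint pairs $(j,j+1)$ of legs, including the diagram in which nothing is erased.
\item Give each diagram a weight $w(D)$, and keep the largest:
\begin{equation}
w(D)=(a_0a_{m+1})^{-1/2}\prod_{j\in D}a_j,\qquad W(k)=\max_Dw(D).
\label{W}
\end{equation}
\end{itemize}
The diagrams need not be listed. The largest product is $X_{m+1}$, where $X_{-1}=1$, $X_0=a_0$ and $X_j=\max(a_jX_{j-1},X_{j-2})$.

Our main result is the following. \emph{For every pump field satisfying {\rm(i)} and {\rm(ii)} there are at most $N/2$ complex numbers $\omega_l$, independent of $k$, such that}
\begin{equation}
|A_+(k)|\;\asymp\;W(k)\prod_l\frac{|k-\omega_l|}{k+|\omega_l|}\qquad\mbox{\emph{for all }}k>0 .
\label{main}
\end{equation}
Each factor in the product is at most one. It is small only if $\omega_l$ is close to the positive axis, and then only for $k$ near ${\rm Re}\,\omega_l$. The rules are therefore accurate everywhere, apart from at most $N/2$ dips in the whole spectrum.

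To prove eq.~(\ref{main}), let $\nu(D)$ be the number of internal legs of $D$. Euler's rule reads
\begin{equation}
E_K(k)=\sum_Di^{\,m+2-\nu(D)}\,x^{\nu(D)}\,w(D)\prod_{j\in D,\ 1\leq j\leq m}\theta_j(x),
\label{sum}
\end{equation}
where the diagrams are those of the frequency $K$. Setting $K=k$ and using (\ref{out}) and (\ref{ME}), we see that the ratio $R(k)=|A_+(k)|/W(k)$ is at most $C$.

At imaginary frequency there is no cancellation in (\ref{sum}). For $0<k\leq K$ we therefore have $\|M_k(ik)\|\asymp W(k)$ and $c(k/K)^NW(K)\leq\|M_K(ik)\|\leq CW(K)$. These two propagators differ by the evolution on $I_k\setminus I_K$, where the matrix in (\ref{sys}) has norm at most $k+V/|\eta|$. Their norms thus agree within a factor $e(K/k)^{2V}$, and
\begin{equation}
W(K)\asymp W(k)\qquad\mbox{for }k\leq K\leq Ck .
\label{reg}
\end{equation}

For the lower bound we express the cancellations through eigenvalues. For $m\geq1$ put
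\[
b_j=a_j+\delta_{j1}/a_0+\delta_{jm}/a_{m+1},\qquad 1\leq j\leq m .
\]
The symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $(b_jb_{j+1})^{-1/2}$ has a spectrum symmetric about zero. Let $\lambda_1(K)\geq\lambda_2(K)\geq\dots$ be its positive eigenvalues, completed with zeros to a list of length $d=\lfloor N/2\rfloor$. For $m=0$ all $\lambda_l$ are zero. Then
\begin{equation}
F(b_1,\dots,b_m)=\prod_jb_j\prod_l(1-\lambda_l^2),
\label{prod}
\end{equation}
and the sum of the moduli of the terms of $F$ is the same expression with $1+\lambda_l^2$. For $m\geq1$ this sum equals $(a_0a_{m+1})^{-1/2}\sum_Dw(D)$.

The $\lambda_l$ are the positive min-max values of the quotient $2\sum v_jv_{j+1}/\sum b_jv_j^2$. They cannot increase when legs are removed at the ends. If every $b_j$ is multiplied by a factor at least $\gamma$, they are multiplied by at most $1/\gamma$.

Now take $K'\geq K$ and a turning point $\eta_j$ inside $I_{K'}$. The part of $a_j(K)$ coming from $I_{K'}$ is at most $a_j(K')$. There is a part to the left of $I_{K'}$ only if $\eta_j$ is the first internal leg for $K'$. That part comes from a length at most $1/2K$, on which the integrand is at most $1/a_0(K')$. If $\eta_j$ is the first internal leg for $K$ as well, monotonicity also gives $1/a_0(K)\leq1/a_0(K')$. The same holds on the right, so $b_j(K)\leq\frac32b_j(K')$. The functions $\rho_l(s)=\log\lambda_l(e^s)$, which may take the value $-\infty$, are therefore almost decreasing:
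\begin{equation}
\rho_l(s')\leq\rho_l(s)+1\qquad\mbox{for }s'\geq s .
\label{mono}
\end{equation}

For $0<x\leq1$, let $\tilde\lambda_l$ be the eigenvalues built in the same way from $\tilde b_j=\tilde a_j+x(b_j-a_j)$. By (\ref{dress}), the nonzero ones satisfy
\begin{equation}
|\log\tilde\lambda_l-\log\lambda_l(K)+\log x|\leq2 .
\label{shift}
\end{equation}
For $m\geq1$ we have $(a_0a_{m+1})^{1/2}F(\tilde b_1,\dots,\tilde b_m)=P_1+x(P_2+P_3)+x^2P_4$, whose modulus is at most $2|E_K|$. Applying (\ref{prod}) to the $\tilde b_j$ gives
\[
2|E_K(k)|\geq(x/e^2)^N\,W(K)\prod_l\frac{|1-\tilde\lambda_l^2|}{1+\tilde\lambda_l^2},
\]
which is also true for $m=0$. Together with (\ref{out}), (\ref{ME}) and (\ref{reg}), this shows that
\begin{equation}
R(k)\geq c\prod_l|\tanh\log\tilde\lambda_l|\qquad\mbox{for every cut with }k\leq K\leq Ck .
\label{low}
\end{equation}

A deep dip thus requires an eigenvalue near one for \emph{every} choice of the cut. We show next that, because of (\ref{mono}), this can happen only $d$ times. For $L>0$ define
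\[
T_L=d^2(2L+1)+1,\qquad r_L(u)=\min_{0\leq\tau\leq T_L}\#\{l:\ |\rho_l(u+\tau)+\tau|\leq L\}.
\]
We claim that
\begin{equation}
\sum_ir_L(u_i)\leq d\qquad\mbox{whenever }u_{i+1}\geq u_i+T_L\mbox{ for all }i .
\label{count}
\end{equation}
If not, we can select at most $d+1$ of the points for which the sum is at least $d+1$. Let $\Sigma_{il}$ be the set of $\tau\in[0,T_L]$ with $|\rho_l(u_i+\tau)+\tau|\leq L$. The measures of these sets add up to at least $(d+1)T_L$. If $i<i'$, $\tau\in\Sigma_{il}$ and $\tau'\in\Sigma_{i'l}$, eq.~(\ref{mono}) gives $\tau'\geq\tau-(2L+1)$. For fixed $l$, the translates $\Sigma_{il}+(i-1)(2L+1)$ therefore follow one another in an interval of length $T_L+d(2L+1)$. Summing over $l$ we get $(d+1)T_L\leq dT_L+d^2(2L+1)$, which contradicts the definition of $T_L$.

We apply (\ref{count}) twice. First take $L=3$ and $u=\log k$. If $r_3(u)=0$, eqs.~(\ref{shift}) and (\ref{low}) give $R\asymp1$. A maximal $T_3$-separated set of the remaining values of $u$ has at most $d$ points, so these values are covered by at most $d$ open intervals of length $2T_3$.

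Next let $L$ be the largest length of these intervals plus $6$. As long as two intervals are closer than $T_L$, we replace them by their convex hull and update $L$. After at most $d$ steps we have open intervals $J_i$, at least $T_L$ apart, with $L$ bounded in terms of $N$. Outside the $J_i$, and at their ends, $R\asymp1$.

Put $u_i=\sup J_i+3$ and $r_i=r_L(u_i)$, so that $\sum r_i\leq d$ by (\ref{count}). On $J_i$ we use the fixed cut $K_i=e^{u_i+\tau_i}$, where $\tau_i$ realizes the minimum in $r_L(u_i)$. The variable $x=k/K_i$ then covers a segment of $[c,1/8]$ of length at least $c$. By (\ref{shift}) and the choice of $L$, at most $r_i$ of the $\tilde\lambda_l$ can have $|\log\tilde\lambda_l|\leq1$ somewhere on this segment.

These eigenvalues move at a definite rate. Indeed $|\theta_j-1|\leq e^{1/8}-1$ for $|x|\leq1/4$, so Cauchy's estimate gives $d\log\tilde b_j/d\log x\geq1/2$ for $0<x\leq1/8$. Each nonzero $\tilde\lambda_l$ then decreases at least as fast as $x^{-1/2}$. If $x_l$ is the point of the closed segment where $|\log\tilde\lambda_l|$ is least, we have $|\log\tilde\lambda_l|\geq\frac12|\log(x/x_l)|$. After relabelling, eq.~(\ref{low}) becomes
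\begin{equation}
R\geq c\prod_{l=1}^{r_i}|x-x_l|\qquad\mbox{on }J_i .
\label{poly}
\end{equation}

On the other hand, $R\asymp|f(x)|$ on $J_i$, where $f(x)=E_{K_i}(xK_i)/W(K_i)$. By (\ref{sum}), $f$ is analytic in the unit disc, with $|f|\leq C$ and $|f(i/2)|\geq c$. Jensen's formula bounds the number of its zeros $\zeta$ in $|x|\leq3/4$. Dividing them out, and applying the maximum principle and Harnack's inequality to the logarithm of the modulus of the quotient, we obtain
\begin{equation}
|f(x)|\asymp\prod_\zeta|x-\zeta|\qquad\mbox{for }|x|\leq1/2 .
\label{zeros}
\end{equation}
For a small enough $c$, at most $r_i$ of these zeros are within distance $c$ of the segment. Otherwise we could take a sequence of backgrounds, with the same $N$, $V$ and $r_i$, along which the segments and the $x_l$ converge, while $r_i+1$ zeros converge to points of the limiting segment. By (\ref{poly}) and (\ref{zeros}), a monic polynomial of degree $r_i$ would then have $r_i+1$ zeros, counted with multiplicity.

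It follows that, on $J_i$, $R$ is comparable to a product of at most $r_i$ factors $|k-\omega|/(k+|\omega|)$, with $\omega=K_i\zeta$. At both ends of $J_i$ each factor is $\asymp1$, since $R$ is. If ${\rm Re}\,\omega$ is not one of the frequencies of $J_i$, then $|k-\omega|$ is least at an end, and the factor can be dropped. For the factors which remain, $|k-\omega|$ increases as $k$ moves away from $J_i$, so they are $\asymp1$ at all other frequencies. Multiplying the factors of all the intervals, and recalling that $\sum r_i\leq d$, we arrive at eq.~(\ref{main}).

The diagrams also show where the dips are. For $K=k$, the phase of a term in (\ref{sum}) depends only on $\nu(D)$ modulo $4$. Suppose that every diagram whose $\nu$ differs from that of the leading one by $2$ (mod $4$) has weight below $W/B$, where $B$ is large enough in terms of $N$. The leading term then cannot be cancelled, and $|A_+|\asymp W$. A dip requires a tie between diagrams with different numbers of legs.

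For a simple tie we can compute the depth as well. Consider a range of $k$ in which no turning point crosses the horizon, and two diagrams $D'$ and $D$ which differ only by two internal legs $j,j'$, present in $D'$. Suppose that $a_ja_{j'}$ runs from $10^{-2}$ to $10^2$ in this range, and that all other diagrams have weight below $w(D')/B$. We cut $D'$ through the leg $j$, giving a factor $a_j^{1/2}$ to each half, and write $w(D')=W_LW_R$. The factor $a_0^{-1/2}$ goes to the left half and $a_{m+1}^{-1/2}$ to the right one.

Let $F_L,F_R$ be the continuants formed by the arguments of (\ref{E}) on the two sides of $j$, for $K=k$. Let $F_L^-,F_R^-$ be the same with the neighbour of $j$ removed. The numerator of (\ref{E}) equals $\tilde a_jF_LF_R\,h$, where
\begin{equation}
h=1-\frac1{\tilde a_j}\Big(\frac{F_L^-}{F_L}+\frac{F_R^-}{F_R}\Big),\qquad
{\rm Im}\,h=\frac{a_0}{\tilde a_j|F_L|^2}+\frac{a_{m+1}}{\tilde a_j|F_R|^2}.
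\end{equation}
The second identity holds because the recursion with real coefficients conserves ${\rm Im}(F_L\overline{F_L^-})=a_0$, and similarly on the right.

The product $\tilde a_jF_LF_R$ collects the diagrams containing $j$. Among these $D'$ dominates, so $F_L$ and $F_R$ are each dominated by one term. Hence $R\asymp|h|$ and ${\rm Im}\,h\asymp W_L^{-2}+W_R^{-2}$. Moreover $h=1-1/(\tilde a_j\tilde a_{j'})+O(1/B)$. Since $e^4<10^2$, the real part of $h$ changes sign in the range. Where it vanishes,
\begin{equation}
|A_+|\asymp W\,\big(W_L^{-2}+W_R^{-2}\big),
\label{depth}
\end{equation}
and the right-hand side is a lower bound, up to a constant, throughout the range.

As a first application we compare our rules with those of \cite{DG}. Take one transition, between the powers $\alpha$ and $\beta$, and $k\eta_*\ll1$. If the powers have opposite signs there is no internal leg, and $W\asymp(k\eta_*)^{-|\alpha|-|\beta|}$. If they have the same sign there is one internal leg. It adds the factor $(k\eta_*)^{\min(1,2|\alpha|,2|\beta|)}$, with a logarithm when $\min(|\alpha|,|\beta|)=1/2$. For fixed powers, these are the four cases of eq.~(11) of \cite{DG}.

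The string model treated there has the powers $\frac12,2,\frac12,1$ and the transition frequencies $k_3,k_2,k_1$, in order of time, with $k_2$ the highest. It has a single turning point, and so no deep dip. Well below all three frequencies we find
\begin{equation}
|A_+|\asymp\Big(\frac{k_2}{k_3}\Big)^{3/2}\Big(\frac{k_1}{k}\Big)^{1/2}\Big[1+\log\frac{k_2}{k_1}+\Big(\frac{k_3}{k_2}\Big)^3\log\frac{k_3}{k}\Big],
\end{equation}
which is their eq.~(25) with its logarithms restored.

The two sets of rules can disagree when there are two turning points. Take slow roll ($\alpha=-1$), ultra-slow roll ($\alpha=2$), slow roll and radiation ($\alpha=1$), with transitions at $t_1\gg t_2\gg\eta_*$. For $k\ll1/t_1$ we have $a_1\asymp kt_1z_1^2$ and $a_2\asymp kt_2z_2^{-2}$, and so
\begin{equation}
W\asymp(k\eta_*)^{-2}\max\{(t_2/t_1)^3,\ (kt_1)^2\}.
\label{usr}
\end{equation}
Eqs.~(16) and (18) of \cite{DG}, namely their recurrent formula for growing transition frequencies and their table of powers, give instead $(k\eta_*)^{-2}$ in the whole band. Their renormalization does not apply, because the last power exceeds $1/2$. At low frequency their amplitude is thus too large by $(t_1/t_2)^3$, and the change of slope is missed.

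The tie in (\ref{usr}) is at $kt_1\asymp(t_2/t_1)^{3/2}$, where $W_L^2=a_0a_1\asymp1/kt_1$ and $W_R\geq cW_L$. By (\ref{depth}) the power at the dip is $(t_2/t_1)^3$ times that of the plateau, while it reaches $(t_1/t_2)^6$ times the plateau at the end of the band. We recover in this way the known $k^4$ growth \cite{BCP} and the known relation between dip and peak \cite{dip}.

As a second application we determine the steepest growth for any number of phases. Consider a band in which the modes exit in one phase, of power $\alpha_e$, and re-enter in one phase, of power $\alpha_r$. Assume that $k\eta_*\leq1$ and that the $m$ internal legs stay in $|\eta|\leq1/4k$. Then $a_0a_1$ and $a_ma_{m+1}$ are at least $1/4$, so we may restrict (\ref{W}) to the diagrams which keep both external legs. The external factor $(a_0a_{m+1})^{1/2}$ scales as $k^{-|\alpha_e|-|\alpha_r|}$, and each internal $a_j/k$ is non-increasing in $k$. For $k<k'$ in the band it follows that
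\begin{equation}
\frac{W(k')}{W(k)}\leq C\Big(\frac{k'}k\Big)^{m-|\alpha_e|-|\alpha_r|}.
\label{slope}
\end{equation}

Suppose that inflation ends at $\eta=0$ and is followed by $z=z_*t/\eta_*$, so that $\alpha_r=1$. Since $z\psi_k$ is then a free wave, we have at $\eta=0$
\[
(2n_k+1)\,k\eta_*^2/z_*^2=|\psi_k+\eta_*\psi_k'|^2+k^2\eta_*^2|\psi_k|^2 .
\]
For modes which are frozen at the end of inflation, ${\cal P}=k^4(2n_k+1)$ is therefore proportional to the primordial spectrum $k^3|\psi_k|^2$. If $\alpha_e\leq0$, and $p$ stages of decreasing $z$ follow the exit, then $m=2p$. For $k$ away from the dips, eqs.~(\ref{main}) and (\ref{slope}) give
\begin{equation}
\frac{{\cal P}(k')}{{\cal P}(k)}\leq C\Big(\frac{k'}{k}\Big)^{4p+2-2|\alpha_e|}.
\label{steep}
\end{equation}
A steeper local slope, such as the one found just after a dip \cite{OT}, cannot be sustained over an arbitrarily wide range.

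The exponent in (\ref{steep}) is attained for every $p\geq1$. Take $p$ ultra-slow-roll stages separated by slow roll, with transitions at $t_1>\dots>t_{2p}\gg\eta_*$ and durations $\Delta_j=\log(t_j/t_{j+1})\geq1$. For $k\ll1/t_1$ we have $a_j\asymp kt_jz_j^{2\sigma_j}$, and so
\begin{equation}
a_ja_{j+1}\asymp(k/\kappa_j)^2,\qquad
\kappa_j=\begin{cases}t_j^{-1}e^{-3\Delta_j/2},& j\mbox{ odd},\\ t_j^{-1}e^{-\Delta_j/2},& j\mbox{ even}.\end{cases}
\label{kappa}
\end{equation}
By choosing the $\Delta_j$ one after another, we can give the $\kappa_j$ any values well below $1/t_1$. For $\max\kappa_j\ll k\ll1/t_1$ no pair is erased in the leading diagram, and ${\cal P}$ grows as $k^{4p}$ over a range as wide as we wish. This extends the slopes $4$ and $8$ of \cite{BCP,Tas} to all $p$, and (\ref{steep}) shows that it is the maximum for $\alpha_e=-1$.

For a general $\alpha_e\leq0$, let a phase of that power precede the first slow-roll stage and end at $t_0\gg t_1$. It adds at most $z^2(t_0)$ to $a_1\asymp kt_0^2z^2(t_0)/t_1$, which is negligible for $k\gg t_1/t_0^2$. The bound (\ref{steep}) is then saturated for $\max(t_1/t_0^2,\kappa_j)\ll k\ll1/t_0$. In particular, with $\alpha_e=0$ a single ultra-slow-roll stage sustains $k^6$. This is steeper than the $k^5\log^2k$ of \cite{CMM}, which our rules give for $\alpha_e=-1/2$ and $t_0=t_1$.

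Eq.~(\ref{kappa}) also gives the cost of a steep slope in this family. For the complete diagram to lead over $s$ e-folds of frequency below $1/t_1$, we need $\kappa_j\leq Ce^{-s}/t_1$ for all $j$. Up to additive constants, the sum $s+\Delta_1+\dots+\Delta_j$ must then grow at least by a factor $5/3$ at each odd step, and by a factor $3$ at each even step. The sequence must therefore last at least $(5^p/3-1)s-C$ e-folds.

The same family shows that the number $N/2$ in eq.~(\ref{main}) cannot be lowered. Choose $\kappa_1\ll\kappa_3\ll\dots\ll\kappa_{2p-1}\ll1/t_1$, with all the even $\kappa_j$ far below $\kappa_1$. Erasing an internal pair $(j,j+1)$ multiplies a weight by a factor $\asymp(\kappa_j/k)^2$, and erasing a pair at either end multiplies it by at most $Ckt_1$. Near each odd $\kappa_j$ there is then a simple tie, with $B$ as large as we wish, and $R=O(1/B)$ where ${\rm Re}\,h$ vanishes. This gives $p=N/2$ arbitrarily deep and widely separated dips.

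To summarize, the amplified spectrum is fixed by the values of the pump field at exit and re-entry, and by one integral for each turning point. The largest diagram gives its amplitude and slope, and ties between diagrams give its dips. The constants in eq.~(\ref{main}) depend on $N$ and $V$, and we have not evaluated them, so the rules do not resolve numerical prefactors or bounded oscillations. Where $W\asymp1$ they say only that $n_k$ is bounded. Pump fields which pass through zero, as happens when the inflaton reverses its motion \cite{dip}, are outside our assumptions.

\end{document}
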